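\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\cH}{\mathcal{H}}

\begin{document}
\title{Ramsey numbers of 3-uniform Berge cliques: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A hypergraph is a \emph{Berge}-$K_t$, or a $BK_t$, if its hyperedges can be matched with the pairs of a $t$-element set so that every pair lies in its hyperedge. Salia, Tompkins, Wang and Zamora determined the $3$-uniform Ramsey number $R^3(BK_s,BK_t)$ for all $s,t\ge 2$. In particular, it equals $s+t-3$ when $s\ge 4$ and $t\ge 5$. Their proof rests on two base cases checked by computer. We give a short proof of the entire result that needs no computer. The upper bound, including the exceptional values, comes from a single induction with a trivial base case, and the only outside result used is Hall's theorem.
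\end{abstract}

\section{Introduction}

All hypergraphs in this paper are $3$-uniform, and their hyperedges are called triples. We abbreviate $\{x,y\}$ to $xy$ and $\{x,y,z\}$ to $xyz$. The complete hypergraph on $n$ vertices is $K_n^{(3)}$, and $\cH-v$ is obtained from $\cH$ by deleting the vertex $v$ and the triples containing it. The symbol $\sqcup$ stands for disjoint union.

Gerbner and Palmer~\cite{GP} extended Berge's notions of path and cycle in a hypergraph to arbitrary graphs. We need only the case of cliques.

\begin{definition}
A hypergraph is a $BK_t$ with \emph{core} $X$ if $|X|=t$ and there is a bijection from the pairs of $X$ to the triples of the hypergraph that sends every pair to a triple containing it. The Ramsey number $R^3(BK_s,BK_t)$ is the least $n$ for which every red-blue coloring of the triples of $K_n^{(3)}$ yields a blue $BK_s$ or a red $BK_t$.
\end{definition}

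Ramsey numbers of Berge cliques were first studied independently by Axenovich and Gy\'arf\'as~\cite{AG}, by Gerbner, Methuku, Omidi and Vizer~\cite{GMOV}, and by Salia, Tompkins, Wang and Zamora~\cite{STWZ}. Later papers treat more colors~\cite{Gerbner,Palvolgyi} and cliques versus cycles~\cite{MS}. For two colors, it was shown in~\cite{GMOV} that $s+t-3\le R^3(BK_s,BK_t)\le s+t-2$ when $s,t\ge2$ and $s+t\ge 7$. The exact value is the main result of~\cite{STWZ}.

\begin{theorem}[Salia, Tompkins, Wang and Zamora~\cite{STWZ}]\label{main}
For $2\le s\le t$,
\[
R^3(BK_s,BK_t)=
\begin{cases}
s+t-1 & \text{if $(s,t)\in\{(2,2),(2,3),(2,4),(3,3)\}$,}\\
s+t-2 & \text{if $s=2$ and $t\ge5$, or $s=3$ and $t\ge 4$, or $s=t=4$,}\\
s+t-3 & \text{if $s\ge4$ and $t\ge5$.}
\end{cases}
\]
\end{theorem}

The upper bounds in~\cite{GMOV} and~\cite{STWZ} both reduce $(s,t)$ to $(s-1,t)$ and $(s,t-1)$. This recursion leaves the additive constant to be decided by the small cases. To reach the exact value, the proof in~\cite{STWZ} uses a separate induction for $s=4$, and a computer check of the cases $(3,4)$ and $(4,5)$. These are statements about all $2^{10}$ colorings of $K_5^{(3)}$ and all $2^{20}$ colorings of $K_6^{(3)}$.

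In this paper we prove Theorem~\ref{main} by reducing $(s,t)$ to $(s-1,t-1)$, so that the only base case is the trivial one, $s=2$. This reduction works as soon as some vertex has a connected link in both colors. If there is no such vertex, we find the Berge clique directly. The new ingredient is Lemma~\ref{lem:core}: any proper subset of the vertex set whose members all have disconnected blue links is the core of a red Berge clique.

\begin{remark}
The colorings used for the lower bounds are those of~\cite{STWZ}, and the first of them also appears in~\cite{GMOV}. Both papers enlarge a core by means of the link of a new vertex, and doing so with a rooted spanning tree is an idea from~\cite{GMOV}. Lemma~\ref{lem:extend} is the standard extension of that device to disconnected graphs. The two-to-one count in Lemma~\ref{lem:core} is familiar from the usual proof of Goodman's bound on monochromatic triangles~\cite{Goodman}.
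\end{remark}

\noindent\textbf{Organization}
Section~\ref{sec:berge} contains the proof. We treat the case $s=2$ and the lower bounds first, and then prove two lemmas and the upper bound.

\section{Ramsey number of Berge cliques}\label{sec:berge}

Throughout, $\cH$ is a complete hypergraph on a vertex set $V$ whose triples are colored red and blue. A set $X\subseteq V$ is a \emph{red core} if its pairs can be assigned distinct red triples containing them. A subset of a red core is again a red core. Every definition and lemma also applies with the colors exchanged.

We use Hall's theorem~\cite{Hall} in the following form. Given a set of pairs and a set of triples, the pairs can be assigned distinct triples containing them provided that, for every $m$, any $m$ of the pairs lie in at least $m$ of the triples altogether.

\subsection{Proof of Theorem~\ref{main}}

Put
\[
N(s,t)=\max\bigl\{\,s+t-3,\ \max\{s,t\}+1,\ \min\{s,t\}+2\,\bigr\}.
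\]
For $s,t\ge3$, Theorem~\ref{main} says exactly that $R^3(BK_s,BK_t)=N(s,t)$. The remaining values are given by the first proposition.

\begin{proposition}\label{prop:two}
$R^3(BK_2,BK_t)$ equals $t+1$ for $2\le t\le 4$, and equals $t$ for $t\ge5$.
\end{proposition}

\begin{proof}
A blue triple is a blue $BK_2$, so we want the least $n$ for which $K_n^{(3)}$ contains a $BK_t$. Clearly $n\ge t$, and adding one fixed new vertex to all pairs of a $t$-set shows that $n\le t+1$. If $t\le4$, then $t$ vertices do not suffice, since $\binom t3<\binom t2$. If $t\ge5$, then they suffice by Hall's theorem, since each pair lies in $t-2\ge3$ triples and each triple contains three pairs.
\end{proof}

\begin{proposition}\label{prop:lower}
For $3\le s\le t$, we have $R^3(BK_s,BK_t)\ge N(s,t)$.
\end{proposition}

\begin{proof}
If $s\ge4$ and $t\ge5$, let $V=W\sqcup X$ with $|W|=s-2$ and $|X|=t-2$. Color a triple blue if it has at least two vertices in $W$, and red otherwise. A blue core has at most one vertex in $X$ and a red core has at most one vertex in $W$, so their sizes are at most $s-1$ and $t-1$.

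If $s=3$ and $t\ge4$, take $t$ vertices and color blue exactly the triples containing a fixed pair $xy$. This pair lies in no red triple, so there is no red $BK_t$. Each vertex other than $x$ and $y$ lies in only one blue triple, so there is no blue $BK_3$.

If $s=t\in\{3,4\}$, give each color to half of the triples of $K_{t+1}^{(3)}$. Then each color has fewer than $\binom t2$ triples.
\end{proof}

We turn to the upper bound. The \emph{red link} of a vertex $v$ is the graph on $V\setminus\{v\}$ in which $xy$ is an edge when $vxy$ is red. Its complement is the \emph{blue link}. Call $v$ a \emph{red vertex} if its blue link is disconnected, and a \emph{blue vertex} if its red link is disconnected. The complement of a disconnected graph is connected. Hence a red vertex has a connected red link, and no vertex is both red and blue.

\begin{lemma}\label{lem:extend}
Let $G$ be a graph and $X\subseteq V(G)$. Suppose that no component of $G$ is a tree with all its vertices in $X$; this holds, for example, if $G$ is connected and $X\ne V(G)$. Then there are distinct edges $e_x$, $x\in X$, with $x\in e_x$.

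If moreover $G$ is the red link of $v$ and $X$ is a red core of $\cH-v$, then $X\cup\{v\}$ is a red core of~$\cH$.
\end{lemma}

\begin{proof}
Take a spanning tree of each component, and root it outside $X$ if possible. Otherwise the component has an edge not in the tree; root the tree at an end of this edge and give the edge to the root. Give every non-root vertex the edge to its parent. For the second statement, assign $e_x\cup\{v\}$ to the pair $vx$.
\end{proof}

\begin{lemma}\label{lem:core}
If $X\subsetneq V$ consists of red vertices, then $X$ is a red core.
\end{lemma}

\begin{proof}
Fix $z\in V\setminus X$. Call a pair $xy\subseteq X$ \emph{bad} if $xyz$ is blue. To every other pair $xy\subseteq X$ assign $xyz$. It remains to give the bad pairs distinct red triples avoiding $z$.

For each $x\in X$, choose a vertex $x'$ that is not in the component of $z$ in the blue link of $x$. Then $xx'z$ is red, so $xx'$ is not bad. If $xy$ is bad, then $y$ is in the component of $z$, so $xyx'$ is a red triple avoiding $z$.

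Consider the map $(x,y)\mapsto xyx'$ on ordered bad pairs. In the graph formed by the bad pairs inside $xyx'$, the vertex $x$ has degree one and $y$ is its neighbor. A graph on three vertices has at most two vertices of degree one, so the map is at most two-to-one. Any $m$ bad pairs give $2m$ ordered pairs, and therefore lie in at least $m$ red triples avoiding $z$. Hall's theorem finishes the proof.
\end{proof}

\begin{proposition}\label{prop:upper}
For $s,t\ge2$, we have $R^3(BK_s,BK_t)\le N(s,t)$.
\end{proposition}

\begin{proof}
We use induction on $\min\{s,t\}$, starting from Proposition~\ref{prop:two}. Let $s,t\ge3$ and $|V|=n=N(s,t)$, so that $n\ge5$ and $n>\max\{s,t\}$. Suppose that $\cH$ has no blue core of size $s$ and no red core of size $t$.

Let $v\in V$. Since $n-1\ge N(s-1,t-1)$, the hypergraph $\cH-v$ has a blue core of size $s-1$ or a red core of size $t-1$, and this core is a proper subset of $V\setminus\{v\}$. If both links of $v$ were connected, Lemma~\ref{lem:extend} would add $v$ to it. Hence $V=W\sqcup X$, where $W$ is the set of blue vertices and $X$ is the set of red vertices.

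Lemma~\ref{lem:core} gives $|W|\le s-1$ and $|X|\le t-1$. As $n\ge s+t-3$, one of these is an equality, and by symmetry we may assume that $|X|=t-1$. If $|X|=2$, then $|W|=n-2\ge\max\{3,s-1\}$, so $|W|=s-1\ge3$ and we exchange the colors. Thus we may assume that
\[
|X|=t-1\ge3\qquad\text{and}\qquad |W|=n-t+1\ge\max\{2,s-2\}.
\]

\begin{claim}
For every $w\in W$, some component $T_w$ of the red link of $w$ is a tree with at least two vertices, all of them in $X$.
\end{claim}

\begin{proof}
Let $x\in X$. The blue link of $w$ and the red link of $x$ are connected, so $wx$ lies in triples of both colors. In particular $w$ is not isolated in the blue link of $x$, which therefore stays disconnected when $w$ is deleted. Since $|W|\ge2$, Lemma~\ref{lem:core} now shows that $X$ is a red core of $\cH-w$. But $X\cup\{w\}$ has size $t$ and so is not a red core. By Lemma~\ref{lem:extend}, the red link of $w$ has a tree component inside $X$. This is not a single vertex, because every pair $wx$ with $x\in X$ lies in a red triple.
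\end{proof}

Fix $u\in W$. Let $a$ be a leaf of $T_u$, let $b$ be its neighbor in $T_u$, and let $c\in X\setminus\{a,b\}$. Every triple containing $ua$, other than $uab$, is blue. We obtain a contradiction by finding a blue core of size at least~$s$.

\medskip
\noindent\textit{Case 1: $W=\{u,w\}$.} Here $s\le4$. The blue link of $w$ is connected, so by Lemma~\ref{lem:extend} it is enough to find a blue core of size $s-1$ in $\cH-w$. If $s=3$, the triple $uac$ gives one. If $s=4$, then $n\ge\min\{s,t\}+2=6$, so $X$ has a fourth vertex $d$. As $T_u$ contains $b$ and has no cycle, one of $ubc$, $ubd$, $ucd$ is blue. By the symmetry of $c$ and $d$, we may assume that this triple contains $c$. Assign it to $uc$, and assign $uad$ to $ua$ and $uac$ to $ac$. Then $\{u,a,c\}$ is the required core.

\medskip
\noindent\textit{Case 2: $|W|\ge3$.} We show that $W\cup\{a,c\}$, which has at least $s$ vertices, is a blue core. Order $W$ cyclically, and let $w^+$ be the successor of $w$. Let $G_w$ be the subgraph of the blue link of $w$ induced by $X\cup\{w^+\}$. It is connected, since it has all edges between $V(T_w)$ and its other vertices, among which is~$w^+$.

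Assign $uac$ to $ac$, and delete the edge $ac$ from $G_u$. The graph $G_u$ stays connected: it contains the path $a,u^+,c$ if $c\in V(T_u)$, and the path $a,u^+,b,c$ otherwise.

For each $w\in W$, apply Lemma~\ref{lem:extend} to $G_w$ and the set $\{a,c,w^+\}$, which misses $b$. Adding $w$ to the three resulting edges gives distinct blue triples for $wa$, $wc$ and $ww^+$. These triples meet $W$ in $\{w\}$ or $\{w,w^+\}$. Since $|W|\ge3$, different vertices $w$ therefore use different triples. The pairs that remain are the nonconsecutive pairs $ww'$ of $W$, and no triple used so far contains such a pair. Assign to $ww'$ the blue triple $ww'x$, for any $x\in V(T_w)$.
\end{proof}

\noindent Together, Propositions~\ref{prop:two},~\ref{prop:lower} and~\ref{prop:upper} prove Theorem~\ref{main}.

\end{document}
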